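# ELECTRIC/MAGNETIC DUALITY AND THE RANK OF N=4 SUPERGRAVITY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We show that electric/magnetic duality, treated as an anomaly-free gauge symmetry, restricts the number $n$ of vector multiplets in $D=4$, $N=4$ supergravity. If the moduli space has finite volume and its only singularities are points of enhanced gauge symmetry, then $n\le 8$ or $n=10$, $14$ or $22$. The last three values are exactly the ranks above $8$ known in string theory. For $n=22$ the charge lattice and the enhanced symmetry points must be those of the heterotic string on $T^6$. No strings or branes are assumed.

## 1. Introduction

Two properties of the four-dimensional $N=4$ string vacua call for an explanation:

1) *Electric/magnetic duality*: a discrete subgroup of $SL(2,R)\times O(n,6)$ identifies different vacua and exchanges elementary particles with monopoles.

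2) *A short list of ranks*: supergravity allows any number $n$ of vector multiplets, but the known string vacua with $n>8$ have only $n=10$, $14$ and $22$ [2,4].

Duff [1] explained how the first property, and with it the Montonen–Olive duality of the gauge theories in these vacua, follows from string/string duality. His argument starts from the heterotic string on $T^6$, with $n=22$. Here we go in the opposite direction. We start from duality, derive the second property, and recover the charges and symmetry enhancements of that heterotic vacuum.

The strongest general restriction on $n$ that we know of is the bound $n\le22$ of Kim, Tarazi and Vafa [5]. It assumes BPS strings and a strong form of the distance conjecture. A related central charge bound has been obtained from tree amplitudes [6]. Neither produces a gap below $22$. Gaps have been derived in seven or more dimensions, from cobordism and brane probes [7], but a four-dimensional theory need not come from there. Fraiman and Parra de Freitas [8] noticed the pattern of rank reductions $8,12,14,\dots$ in six dimensions and asked for its explanation.

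The work closest in method is that of Lao and Minasian [9], continued in [10] and building on [11]. In $D=8$ they cancel the composite $U(1)$ anomaly by a counterterm whose singularities must be points of enhanced symmetry, and so bound the rank by $26$. We apply their idea to the composite $SU(4)$ anomaly in $D=4$. There is then no complex structure on the matter moduli space, and their tool, the theory of Borcherds products, is unavailable.

We consider ungauged $N=4$ supergravity and make three assumptions.

**(a)** The electric and magnetic charges form a lattice $\Lambda$ in the $(2,n+6)$, with integral Dirac pairing. The duality group preserves $\Lambda$, and the quotient moduli space has finite volume, as proposed in [12].

**(b)** The only singularities at finite distance are points of enhanced gauge symmetry, where the light fields are those of $N=4$ Yang–Mills theory coupled to supergravity.

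**(c)** The sigma-model anomalies [13] cancel, both at generic points and in the enhanced theories. That is, the anomaly polynomial is the derivative of a duality-invariant Wess–Zumino form.

The results are these.

**I.** *Either $n\le8$, or $n$ is $10$, $14$ or $22$.*

**II.** *If $n=22$, then $\Lambda\cong Z^2\otimes II_{22,6}$, where $II_{22,6}$ is the Narain lattice. The gauge symmetry is enhanced precisely on the loci of the vectors of norm $2$ in $II_{22,6}$. These data are therefore invariant under $SL(2,Z)\times O(22,6;Z)$.*

Result I excludes the ten ranks $9$, $11$–$13$ and $16$–$21$, as well as $n=15$, all of which [5] allows. Every even rank in I occurs in string theory [2,3,4], so only $n=1,3,5,7$ remain undecided.

Section 2 turns (a)–(c) into one equation in cohomology, using standard anomaly formulas. Sections 3–7 deduce I and II from that equation with no further physical input.

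## 2. The anomaly of N=4 supergravity

We give the $n$ matter directions positive norm. The scalars are the axion/dilaton $S$ and a negative definite six-plane $\mathcal R\subset R^{n,6}$. The planes $\mathcal R$ form the $SO(6)$ R-symmetry bundle, whose Euler form we call $e$.

We first determine the arithmetic type of the duality group, using standard facts from [17]. By (a) and the Borel density theorem, the classical symmetry group is defined over $Q$ with respect to $\Lambda$. For $n\ge9$, which we assume from now on, its two simple factors are not isomorphic, so each is defined over $Q$. The duality group is then commensurable with a product of arithmetic groups, one in each factor.

If the first factor $\Gamma_S$ were cocompact, the $U(1)$ anomaly, proportional to $(n+2)c_1p_1$ [14,15], would have nonzero integral over $K3$ times the compact $S$ curve. This contradicts (c). So $\Gamma_S$ has a cusp, its rational form is $SL(2,Q)$, and

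$$\Lambda\otimes Q=Q^2\otimes V, \tag{1}$$

where $V$ is a rational quadratic space of signature $(n,6)$. Let $\Gamma\subset O(V)$ consist of the dualities $1\otimes g$ that preserve the orientation of $\mathcal R$. It is an arithmetic group. We now hold $S$ fixed.

A W-boson is half-BPS, so its charge is $q\otimes\alpha$ with $\alpha\in V$. Its mass is proportional to the length of the projection $\alpha_{\mathcal R}$ of $\alpha$ on $\mathcal R$. It is massless on the codimension six locus

$$Z_\alpha=\{\mathcal R:\ \alpha_{\mathcal R}=0\},\qquad \alpha^2>0. \tag{2}$$

The section $\alpha_{\mathcal R}$ orients the normal bundle of $Z_\alpha$. Since six is even, this orientation depends only on the line through $\alpha$.

We call the lines for which enhancement occurs *roots*, and also use the word for vectors spanning them. At a generic point of $Z_\alpha$ the nonabelian gauge algebra is $su(2)$. Its Weyl reflection $s_\alpha$ is a gauge transformation and so belongs to $\Gamma$.

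Now count the $SU(4)$ anomaly in units of a Weyl fermion in the $\mathbf 4$, whose anomaly polynomial is $ch_3(\mathbf 4)=e/2$. The gravitini give $3$, the spin $1/2$ fields of the gravity multiplet give $-1$, the vectors give $0$, and each matter multiplet gives $1$ [14,15]. Hence

$$I_6=\tfrac12(n+2)\,e. \tag{3}$$

This is harmless on the contractible covering space, but not on its quotient by $\Gamma$. A Green–Schwarz term for the vectors would not help. It would require a three-form class on the matter moduli space with values in the $(2,n+6)$, and no such nonzero class is invariant under $\Gamma_S$.

Near a generic point of $Z_\alpha$ there are two more light multiplets. By (c), their total anomaly $(n+4)e/2$ equals $d\omega_0$ with $\omega_0$ smooth. Integrating out the W multiplets adds to $\omega_0$ the angular five-form $\psi$ of $\alpha_{\mathcal R}$, with unit coefficient [16]. As a current, $d\psi=\delta(Z_\alpha)-e$. The Wess–Zumino form of the abelian theory therefore obeys

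$$d\omega=\tfrac12(n+2)\,e+\sum_{\rm roots}\delta(Z_\alpha). \tag{4}$$

Intersections of different $Z_\alpha$ have codimension at least twelve and do not affect six-forms. We shall use only the following consequence: *the right side of (4) vanishes in the real cohomology of the quotient by $\Gamma$.*

As a check, take the Narain lattice, and let $Z(N)$ be the sum of the classes $[Z_\alpha]$ over lattice vectors with $\alpha^2=2N$. Kudla and Millson [18] proved that $e+\sum_N Z(N)q^N$ is a modular form of weight $14$ for $SL(2,Z)$. It must equal $e\,E_{14}=e\,(1-24q-\cdots)$. Thus $24e+Z(1)=0$, which is (4) with $n=22$.

In general, (4) shows that *roots exist*. An indefinite rational form in five or more variables has a null vector, so $V$ is a sum of six hyperbolic planes and a positive space of dimension

$$r=n-6\ge3. \tag{5}$$

Two hyperbolic planes contain any nondegenerate binary form. Hence $V$ contains three mutually orthogonal subspaces with forms $\kappa_i(x^2-3y^2-3z^2)$, $\kappa_i>0$. These have no rational null vectors, so they give three compact hyperbolic surfaces whose product maps into the moduli space. On this product $\mathcal R$ is the sum of the three tangent bundles, and $\int e\ne0$. The sum in (4) therefore cannot be empty.

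Our task is to show that $r=4$, $8$ or $16$.

## 3. Chern–Simons terms from the D=4 anomaly

Let $J\subset V$ be a rational null five-plane. Then $\Pi=J^\perp/J$ has signature $(r+1,1)$. Write $V=J\oplus\Pi\oplus J^*$ with $J^*$ null, and consider the planes $\mathcal R$ spanned by

$$h-A^th,\qquad \phi+A\phi+(B-\tfrac12A^tA-T)\phi\quad(\phi\in J^*). \tag{6}$$

Here $h\in\Pi$ is a future unit timelike vector, $A:J^*\to\Pi$ is arbitrary, $B$ is antisymmetric, and $T$ is a fixed positive symmetric matrix. In a string vacuum, $T$, $A$ and $B$ would be the metric, Wilson lines and two-form on a five-torus.

These planes form a manifold $X=N\times H^{r+1}$. The nilpotent group $N$ shifts $A$ and $B$, and $h$ runs over the hyperbolic space $H^{r+1}$. The subgroup $\Gamma_J\subset\Gamma$ that fixes $J$ pointwise acts on $X$, and $N\cap\Gamma$ is cocompact in $N$.

For large $T$, only roots orthogonal to $J$ have loci that meet $X$. To see this, fix a $\Gamma$-invariant integral lattice in $V$. A primitive root $\alpha$ has bounded norm, because $2\alpha/\alpha^2$ lies in the dual lattice. On $Z_\alpha$ we have $|\alpha\cdot j|\le|\alpha|\,|j_{\mathcal R}|$ for null $j$. For a lattice basis $j_1,\dots,j_5$ of $J$, the lengths $|(j_i)_{\mathcal R}|$ tend to zero uniformly on $X$ as $T$ grows. The integers $\alpha\cdot j_i$ must then vanish.

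For $\alpha=a+\sigma$, with $a\in\Pi$ and $\sigma\in J$, the locus $Z_\alpha$ meets $X$ transversally in

$$a\cdot h=0,\qquad A^ta+\sigma=0. \tag{7}$$

We call the hyperplane $a\cdot h=0$ in $H^{r+1}$ a *mirror*. The reflections in the mirrors generate a discrete group, and the mirrors divide $H^{r+1}$ into its *chambers*. The *weight* $w(a)>0$ is the number of $\sigma$ per unit volume of $J$ for which $a+\sigma$ spans a root. Note that $w(a)(a\cdot x)^5$ is unchanged by a positive rescaling of $a$.

The first vector in (6) is an invariant section of $\mathcal R$ with no zeros, so the Euler class vanishes on $X/\Gamma_J$. By (4), the sum of the currents of the loci (7) is then the derivative of a $\Gamma_J$-invariant current. Average this current over the compact space $(N\cap\Gamma)\backslash N$. The result $\bar\omega$ is invariant under both $N$ and $\Gamma_J$, and

$$d\bar\omega=\sum_{\rm mirrors}w(a)\,\delta(a\cdot h)\,d(a\cdot h)\wedge d^5(A^ta). \tag{8}$$

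Let $x\in J^\perp$ be null. The five generators $x\wedge j_i$ of $N$ commute. Their vector fields $\xi_i$ fix $h$ and shift $A^ta$ by $(a\cdot x)j_i$. Define

$$P(x)=\iota_{\xi_5}\cdots\iota_{\xi_1}\bar\omega. \tag{9}$$

Since the $\xi_i$ commute and preserve $\bar\omega$, Cartan's formula gives $dP=-\iota_{\xi_5}\cdots\iota_{\xi_1}d\bar\omega$. By (8), $P(x)$ is constant on $N\times C$ for each chamber $C$.

Call its value $P_C(x)$. Invariance under $N$ shows that it depends only on the image of $x$ in $\Pi$. It is a homogeneous quintic polynomial on the null cone of $\Pi$. After multiplying by a fixed constant, we have

$$P_{\gamma C}(\gamma x)=P_C(x)\quad(\gamma\in\Gamma_J),\qquad P_{C'}(x)-P_C(x)=6\,w(a)(a\cdot x)^5. \tag{10}$$

In the second equation, $C'$ is the neighbour of $C$ across a wall whose normal $a$ satisfies $a\cdot h>0$ on $C$. Since $C'=s_aC$, each wall of $C$ imposes the condition

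$$P_C(s_ax)-P_C(x)=6\,w(a)(a\cdot x)^5. \tag{11}$$

In a string vacuum, $P_C$ plays the role of the coefficient of the nine-dimensional Chern–Simons term $A\wedge F^4$. Mathematically, it is a quintic analogue of the Weyl vector of a Borcherds product [19]. The linear version of (11) is a weak condition, but the quintic one is heavily overdetermined.

## 4. Infinite distance limits

Suppose that $\Pi$ has at least one mirror. Such a $J$ exists, because the orthogonal complement of a root contains a rational null five-plane.

Choose any rational null line in $\Pi$. One exists because $r+2\ge5$. Its inverse image is a null six-plane $I\supset J$, which we call a *cusp*. Let $\lambda$ be a future vector on the line and $\lambda^*$ a null vector with $\lambda\cdot\lambda^*=-1$. Parametrize the null cone by

$$x(y)=\lambda^*+y+\tfrac12y^2\lambda,\qquad y\in K=I^\perp/I\cong R^r, \tag{12}$$

and write $P(y)=P_C(x(y))$.

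This is the upper half-space model, with $\lambda$ at infinity. Roots orthogonal to $I$ give vertical mirrors. The other mirrors are hemispheres, whose radii are bounded because primitive roots have bounded norm. We take $C$ to extend to infinite height. Its upper part then lies over a cell of the vertical arrangement, called the *alcove*.

The group $\Gamma_J$ contains a full lattice of translations of $y$. So the vertical mirrors fall into finitely many families $\nu\cdot y\in u_0+pZ$, each with unit normal $\nu$ and weight $w$. Let

$$f(u)=u^6-3u^5+\tfrac52u^4-\tfrac12u^2+\tfrac1{42} \tag{13}$$

be the sixth Bernoulli polynomial, which obeys $f(u+1)-f(u)=6u^5$. With braces denoting the fractional part, we have on the alcove

$$P(y)={\rm const}+\sum_{\rm families}w\,p^5f\Big(\Big\{\frac{\nu\cdot y-u_0}{p}\Big\}\Big). \tag{14}$$

Indeed, as the alcove varies, the two sides have the same jumps by (10). Their difference is therefore a periodic polynomial, hence a constant. In particular, $P$ has degree at most six.

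Now let $C$ have a spherical wall with centre $c$ and radius $\rho$. Put $z=y-c$ and $u=z^2/\rho^2$, and expand $P=\sum_{i=0}^6P_i(z)$ in homogeneous parts. The reflection is inversion in the sphere, and (11) becomes

$$\sum_i(1-u^{5-i})P_i(z)=m(1-u)^5,\qquad m>0. \tag{15}$$

Comparing terms of degree zero to four gives

$$P_0=m,\quad P_1=P_3=0,\quad P_2=-5mu,\quad P_4-P_6/u=10mu^2. \tag{16}$$

A constant $P$ violates (16). Therefore *every cusp containing $J$ has vertical mirrors*.

Their normals form the root system of a finite Weyl group in $K$. We regard this system as a set of lines, so that $B_r$ and $C_r$ are not distinguished. Let $W_\nu=\sum w/p$ be the total density in the direction $\nu$. Since $P$ is a quintic in $1$, $y$ and $y^2$, its sextic part obeys

$$P_6(y)=\sum_\nu W_\nu(\nu\cdot y)^6\equiv0\pmod{y^2}. \tag{17}$$

This is a weighted form of the Green–Schwarz factorization of ${\rm Tr}F^6$ [21], here obtained without leaving four dimensions.

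Suppose that $K=K'\oplus K''$ is an orthogonal splitting, with each normal in one of the two nonzero summands. Evaluate (17) at $y'+i|y'|v$, where $v\in K''$ is a unit vector. This gives $P_6(y')=P_6(v)|y'|^6$, and so

$$P_6=k\,(|y'|^6+|y''|^6),\qquad k>0. \tag{18}$$

It follows that the normals span $K$, so the alcove is compact. There are at most two irreducible factors, since $|y'|^6$ cannot be separated further.

Next take a simply laced factor of rank at least two, with Coxeter number $h^\vee$. Under an $A_2$ subsystem, its adjoint representation contains $h^\vee-3$ copies of $\mathbf3+\bar{\mathbf3}$. At the null vector $(1,e^{2\pi i/3},e^{4\pi i/3})$ of the $A_2$ plane, the sum over positive roots is

$$\sum(a\cdot y)^6=3(h^\vee-3)-81=3(h^\vee-30). \tag{19}$$

This leaves $E_8$, $D_{16}$ and $A_{29}$. The last fails at the null vector whose nonzero entries are the six sixth roots of unity, where the sum is $180$.

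For $B_s$ and $D_s$ with $s\ge3$, write $p_j=\sum_iy_i^j$. The sextic is proportional to

$$\sum_{i<j}\big[(y_i+y_j)^6+(y_i-y_j)^6\big]+t\,p_6=(2s-32+t)\,p_6+30\,p_2p_4, \tag{20}$$

where $t\ge0$ is the relative density of the two kinds of root. This is never a multiple of $p_2^3$, so such a factor cannot occur in (18).

As $r\ge3$, the root system at a cusp is therefore one of the following:

i) $F_4$ or $E_8$, so that $r=4$ or $8$;

ii) $B_r$ or $D_r$, with $t=32-2r$;

iii) a sum of two factors taken from $A_1$, $B_2$, $G_2$, $F_4$ and $E_8$.

We need three more facts to deal with ii) and iii).

*Angles.* The walls of a chamber meet at angles $\pi/2$, $\pi/3$, $\pi/4$ or $\pi/6$, or do not meet, and their inward normals have nonpositive products [20]. So the centre $c$ of a spherical wall lies in the closed alcove. If its distance $d$ from an alcove wall obeys $0<d<\rho$, then $d^2/\rho^2$ is $1/4$, $1/2$ or $3/4$.

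*Covering.* Every rational point $y_0$ of the closed alcove lies in the closed ball of some spherical wall of $C$. Otherwise the vertical line above $y_0$ would lie in the closure of $C$. But $y_0$ is itself a cusp, so near it $C$ is a cone over a compact alcove. The walls of that alcove cannot all contain the vertical line. One of them is thus a hemisphere through $y_0$, a contradiction.

*Lifts.* What follows is the standard structure of extended affine root systems [22]. Split $I^\perp=K\oplus I$ so that lifts of a set of simple roots lie in $K$. The finite Weyl group then lies in $\Gamma$. For $a\in K$ on a root line, let $\Sigma_a$ be the set of $\sigma\in I\otimes R$ for which $a+\sigma$ spans a root. Then $0\in\Sigma_a=-\Sigma_a$, and $\Sigma_a$ depends only on the Weyl orbit of $a$. Applying $s_{a+\sigma}s_a$ gives

$$\Sigma_b+\frac{2\,a\cdot b}{a^2}\,\Sigma_a\subset\Sigma_b. \tag{21}$$

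In particular, $\Sigma_a$ is a lattice if $a$ has a Weyl conjugate at angle $\pi/3$.

We are free to replace $J$ by *any* rational hyperplane $\ker\chi\subset I$. Normalize $\lambda$ so that $\sigma\equiv\chi(\sigma)\lambda$ modulo $J$, and take $\lambda^*\perp K$. The vertical mirrors are then $a\cdot y=\chi(\sigma)$ with $\sigma\in\Sigma_a$. It is the comparison of different $\chi$ that produces the gaps in the rank.

## 5. Limits of type B and D

Consider case ii), with roots $\varepsilon_i\pm\varepsilon_j$ and possibly $\varepsilon_i$, where the $\varepsilon_i$ are orthonormal. By (21), $L=\Sigma_{\varepsilon_1+\varepsilon_2}$ is a lattice, and $\Sigma_{\varepsilon_1}$ is a union of cosets of $L$ in $\frac12L$. Thus $t$ counts a subset of the $64$ points of $\frac12L/L$. The equation $t=32-2r$ has the form of the tadpole condition for $64$ orientifold three-planes [23].

A primitive $\chi\in L^*$ is integral on $t_1$ of these $t$ points and half-odd on the remaining $t_2$. Define

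$$r_1=8-\tfrac12t_1,\qquad r_2=8-\tfrac12t_2,\qquad r_1+r_2=r. \tag{22}$$

Take the alcove containing $0<y_1<\dots<y_r<\frac12$. Up to a positive factor, (14) reads

$$P={\rm const}+\sum_{i<j}\big[f(y_j-y_i)+f(y_j+y_i)\big]+\sum_i\big[t_1f(y_i)+t_2f(y_i+\tfrac12)\big]. \tag{23}$$

We now solve (16). In the closed alcove, $0\le c_j\pm c_i\le1$ for $i<j$. The equations $\partial_i^2\partial_jP=\partial_i\partial_j^2P=0$ at $c$ give $f'''(c_j\pm c_i)=0$. Hence $c_j\pm c_i\in\{0,\frac12,1\}$.

The equation $\partial_i\partial_jP=0$ gives $f''(c_j-c_i)=f''(c_j+c_i)$. Since $f''(0)=f''(1)=-1$ and $f''(\frac12)=\frac78$, the two arguments are both integers or both equal to $\frac12$.

The quartic Taylor coefficient of $f$ is $\frac52$ at $0$ and $1$, and $-\frac54$ at $\frac12$. Also $P_6/u=30\rho^2p_4(z)$ has no term $z_i^2z_j^2$. The last equation of (16) requires the coefficient of this term in $P_4$ to be positive, which excludes $\frac12$. So the $c_i$ are all integers or all half-odd.

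In the first case,

$$P_4=15\,p_2^2+\big(5r-20+\tfrac52t_1-\tfrac54t_2\big)p_4=15\,p_2^2+\tfrac{15}2\,r_2\,p_4. \tag{24}$$

By (16), the $p_4$ term must equal $30\rho^2p_4$. The second case follows by exchanging $t_1$ and $t_2$. Thus

$$\rho^2=r_2/4\quad(c\ \text{integral}),\qquad \rho^2=r_1/4\quad(c\ \text{half-odd}). \tag{25}$$

Suppose that $r_2>0$. A half-odd centre has $c^2\ge r/4>r_1/4$, so its ball misses the origin. By the covering property there must be a wall with integral centre.

If $t_2=0$, then $r_2=8$. If $t_2>0$, that centre is the origin, and the alcove wall $y_r=\frac12$ has $d^2/\rho^2=1/r_2$. The angle condition gives $r_2\le1$ or $r_2\in\{\frac43,2,4\}$. Since $2r_2$ is an integer, and the same argument applies to $r_1$,

$$r_i\le0\quad\text{or}\quad r_i\in\{\tfrac12,1,2,4,8\}. \tag{26}$$

Now vary $\chi$. The difference $t_1-t_2$ is the Fourier transform of a $t$-element subset of $Z_2^6$. Parseval's identity, summed over the $63$ nonzero classes in $L^*/2L^*$, gives

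$$\sum_{\chi\ne0}(t_1-t_2)^2=t(64-t), \tag{27}$$

or equivalently

$$\sum_{\chi\ne0}(r_1-r_2)^2=256-r^2. \tag{28}$$

For $r\ge3$ the right side is less than $4\cdot63$. Some $\chi$ therefore has $|r_1-r_2|<2$. By (26), the unordered pair $(r_1,r_2)$ is then $(2,1)$, $(2,2)$, $(4,4)$ or $(8,8)$.

If $r=3$, the pairs allowed by (26) are $(2,1)$, $(4,-1)$ and $(8,-5)$. All $63$ terms of (28) are then $1$ modulo $3$, so their sum cannot be $247$.

Hence *a cusp of type $B_r$ or $D_r$ requires $r=4$, $8$ or $16$.*

## 6. Limits with two factors

In case iii), $P$ is a sum of polynomials in the variables of the two factors, and the alcove is a product of two simplices. By the covering property, $C$ has a spherical wall $\beta$.

From (18),

$$P_6/u=k\rho^2\big(|z'|^4-|z'|^2|z''|^2+|z''|^4\big).$$

Since $P_4$ has no mixed terms, (16) gives $m=k\rho^6/20$. The polynomial of either factor, in its own variable $z$, is therefore

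$${\rm const}+k\Big(-\tfrac14\rho^4|z|^2+\tfrac32\rho^2|z|^4+F_5(z)+|z|^6\Big), \tag{29}$$

with $F_5$ a homogeneous quintic.

Take a wall of this factor's simplex at distance $d>0$ from the centre. At least one exists. Write $z=v\nu+\xi$, where $\nu$ is its outward unit normal and $\xi\perp\nu$.

By (11), the part of (29) odd in $v-d$ is $3w(v-d)^5$. So at $v=d$ the first and third $v$-derivatives of (29) vanish, and the fifth equals $360w$. The first condition, together with homogeneity, gives

$$\partial_vF_5=\frac{\rho^4v^4}{2d^3}-\frac{6\rho^2v^2|z|^2}{d}-6d\,|z|^4. \tag{30}$$

Substituting this in the second gives

$$(\rho^2-4d^2)(\rho^2-2d^2-2\xi^2)=0\qquad\text{for all }\xi. \tag{31}$$

So $\rho=2d$, and the angle with $\beta$ is $\pi/3$. The only exception is an $A_1$ factor, for which $\rho^2=2d^2$, with angle $\pi/4$, is also possible. When $\rho=2d$, the fifth derivative is $k(720-528)d$, so

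$$w=\tfrac8{15}\,k\,d. \tag{32}$$

Only one wall in each factor has $d>0$. For $A_1$, the right side of (30) is $-22dv^4$ or $-16dv^4$, and the derivative of $F_5$ cannot be negative in both directions. In higher rank, suppose there are two such walls, and scale so that $d=1$ and $\rho=2$. Their normals have product $g\in[-1,0]$. Computing the mixed derivative of $F_5$ at $z=\nu$ from the two versions of (30) gives

$$-88g=32g^4-96g^2-24. \tag{33}$$

The left side is nonnegative and the right side negative, a contradiction.

In the Coxeter diagram of $C$, the node $\beta$ is thus joined to exactly one node of each affine diagram. The bond is single, except that it may be double for $A_1$.

*If $A_1$ is a factor, the double bond occurs for some $\chi$.* Let $a$ be its unit root, and let $L$ be the lattice generated by $\Sigma_a$. By (21), $\Sigma_a$ is a union of cosets of $2L$, say $t$ of them.

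For primitive $\chi\in L^*$, the mirrors lie at the integers. Their weights alternate between $t_1w_0$ and $t_2w_0$, where $t_1$ and $t_2$ count the cosets on which $\chi$ is even and odd. Both are positive. So $d=1$ and $k=tw_0/2$.

If the bond is single, (32) says that one of the $t_i$ equals $4t/15$. Then $t\ge15$ and $|t_1-t_2|=7t/15$. If this held for every $\chi$, the left side of (27) would exceed $13t^2>64t$, which is impossible.

Now suppose that neither factor is $G_2$. Choose $\chi$ so that the bond to $A_1$, if there is one, is double. Starting at $\beta$, follow the diagram into each factor as far as the fork of $\tilde E_8$ or the first double bond. This gives an induced subdiagram with at least four nodes, consisting of a chain of single bonds with a fork or a double bond at each end. It is $\tilde B_s$, $\tilde C_s$ or $\tilde D_s$, with $s\ge3$.

The null vector of an affine subdiagram is rational and lies in the closure of $C$. The subdiagram is then a full component of the diagram of that cusp [20]. By the list in section 4, this cusp is of type ii). Section 5 now gives $r=4$, $8$ or $16$.

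Finally, suppose that one factor is $G_2$. Let $a$ and $b$ be unit vectors in its two Weyl orbits. By (21), $\Sigma_a$ and $\Sigma_b$ are lattices with

$$\sqrt3\,\Sigma_a\subset\Sigma_b,\qquad\sqrt3\,\Sigma_b\subset\Sigma_a. \tag{34}$$

On the unit circle the two orbits contribute $W_{a,b}\big(\frac{15}{16}\pm\frac3{32}\cos6\theta\big)$ to $P_6$. So (18) requires $W_a=W_b=W$ and $k=15W/8$. In particular, the two lattices have equal covolume.

By (34), for each $\chi$ the mirror spacings of the two orbits differ by a factor $\sqrt3$. Each orbit has the smaller spacing for some $\chi$. Otherwise one inclusion in (34) would be an equality, contradicting the equal covolumes.

A family with spacing $p$ has $w=Wp$, so (32) gives $p=d$ for the wall joined to $\beta$. No altitude of the $\tilde G_2$ triangle exceeds the smaller spacing. Hence $\beta$ is joined to the orbit with the smaller spacing. As $\chi$ varies, both orbits occur.

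Assign to each root the norm of a rational vector on it, taken modulo rational squares. Roots at angles $\pi/3$, $\pi/4$ and $\pi/6$ have classes in the ratios $1$, $2$ and $3$ respectively. The $G_2$ factor thus forces the walls $\beta$ to realize two classes with ratio $3$. If the other factor is $A_1$, $B_2$, $F_4$ or $E_8$, it allows only the ratios $1$ and $2$. So the other factor is also $G_2$, and $r=4$.

This proves result I. The root systems that we have not excluded are collected in Table 1.

| $n$ | $r$ | One factor | Two factors | A string vacuum of this rank |
|---|---|---|---|---|
| $22$ | $16$ | $D_{16}$ | $E_8+E_8$ | heterotic on $T^6$ |
| $14$ | $8$ | $B_8$ ($t=16$), $E_8$ | $F_4+F_4$ | $Z_2$ CHL |
| $10$ | $4$ | $B_4$ ($t=24$), $F_4$ | $B_2+B_2$, $G_2+G_2$ | $Z_3$ CHL |

Table 1: The ranks $n\ge9$ and their possible infinite distance limits.

## 7. Recovering the heterotic string

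Let $n=22$. Any two rational null six-planes are connected by a chain in which neighbours share a five-plane. One repeatedly replaces $I$ by $(I\cap v^\perp)+Qv$, with $v$ in the target plane but not in $I$. By section 4, every cusp therefore has roots, and these form $D_{16}$ or $E_8+E_8$. We normalize all roots to norm $2$.

For $D_{16}$ there is a single lattice $L=\Sigma_a$, and $r_1=r_2=8$. By section 5, for each primitive $\chi\in L^*$ there are spherical walls with both integral and half-odd centres, and $\rho^2=2$. Each centre is a vertex of the alcove at distance $1/\sqrt2$ from the opposite wall. The sphere therefore meets that wall at angle $\pi/3$.

For an $E_8$ factor, the $120$ root lines give $k=15W/8$. So (32) again says that the mirror spacing is $d=\rho/2$. The two factors thus have equal spacing for every $\chi$, and so they have the same lattice $L$. For primitive $\chi\in L^*$ the spacing is $1/\sqrt2$, and again $\rho^2=2$.

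In both cases, a spherical wall has the normal

$$\beta=-\lambda^*-c-\tfrac12(c^2-2)\lambda,\qquad\beta^2=2,\qquad\beta\cdot\sigma=\chi(\sigma)\quad(\sigma\in L). \tag{35}$$

Two roots at angle $\pi/3$ are conjugate under their reflections. So all roots in $I^\perp$, and all roots lying over walls of $C$, are conjugate. Every mirror is conjugate to a wall of $C$, so the same holds for all roots in $J^\perp$. The cusps are connected, and every root is orthogonal to some cusp. Hence *all* roots are conjugate under $\Gamma$.

Their primitive vectors in a $\Gamma$-invariant lattice then have equal norm, which we rescale to $2$. Their products are integers, because the reflections preserve that lattice. The roots therefore generate an even lattice $M$.

Fix a cusp, and let $\chi$ run through a basis of $L^*$. By (35), the lattice $L$ and six spherical roots span a unimodular sublattice of $M$ of signature $(6,6)$. It splits off, so $M\cap I=L$ and its complement is $(M\cap I^\perp)/L$.

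This complement is even and contains $E_8+E_8$ or $D_{16}$. In the second case it also contains a spinor weight, namely the difference of two vectors (35) with integral and half-odd centres. The complement is therefore unimodular in both cases, and

$$M\cong II_{22,6}. \tag{36}$$

Moreover, the $480$ vectors of norm $2$ in the complement are exactly the roots at the cusp. So every vector of norm $2$ in $M\cap I^\perp$ is a root. Every vector of norm $2$ in $M$ is orthogonal to some cusp, and so the roots are precisely the vectors of norm $2$. Their reflections generate the subgroup of $O(22,6;Z)$ that preserves the orientation of $\mathcal R$ [24]. This subgroup is therefore $\Gamma$.

It remains to find $\Lambda$. The operator $1-s_\alpha$ sends $v$ to $(\alpha\cdot v)\alpha$. We have just exhibited a set of roots that generates $M$ and is connected by products $\pm1$. Multiplying these operators along a path gives $v\mapsto\pm(\alpha'\cdot v)\alpha$ for any two members $\alpha,\alpha'$ of the set. Since $M$ is unimodular, such maps span ${\rm End}(M)$, the full ring of integer matrices.

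A lattice in $Q^2\otimes V$ stable under this ring is the tensor product of a rank two lattice with $M$. So $\Lambda\cong Z^2\otimes II_{22,6}$, which proves result II.

## 8. Consequences and open questions

Under the assumptions (a)–(c), several conclusions follow.

i) Every $N=4$ Yang–Mills theory of rank greater than $14$ that can be coupled to four-dimensional $N=4$ supergravity occurs in the heterotic string on $T^6$. These are the theories whose duality is derived from string/string duality in [1].

ii) In particular, such a gauge algebra is simply laced. The algebras $so(2k+1)$ with $15\le k\le21$ have level one central charge $k+\frac12<22$, and so pass the bounds of [5,6]. They are now excluded as simple factors.

iii) Suppose a nonchiral theory with sixteen supercharges in $D>4$ has $n_D$ vector multiplets, and its toroidal compactification obeys (a)–(c). Then its rank reduction $26-D-n_D=22-n$ is $0$, $8$, $12$ or at least $14$. This accounts for the gaps observed in [8].

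iv) The walls found in sections 5 and 7 reproduce familiar features of the nine-dimensional Type I′ and CHL moduli spaces [25], although no higher-dimensional origin was assumed.

The analogue of (4) in signature $(l,2)$ is the divisor equation of a reflective modular form. There Wang and Williams [26] found, by other means, that Borcherds products of singular weight require $l\le20$ or $l=26$.

Three questions are left open. Our argument needs $r\ge3$, and says nothing about $n=1,3,5,7$. We have not classified the charge lattices for $n=10$ and $14$. Finally, for $n=22$ we have shown that $SL(2,Z)$ preserves the charge lattice and the enhancement loci, and that a subgroup of finite index is gauged. The real cohomology used here cannot decide whether the whole of $SL(2,Z)$ is gauged.
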